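\documentclass[10pt]{amsart}
\usepackage{amssymb}

\newcommand{\zz}{{\mathbb Z}}
\newcommand{\qq}{{\mathbb Q}}
\newcommand{\ff}{{\mathbb F}}
\newcommand{\da}{\Delta}
\newcommand{\aut}{\operatorname{Aut}}
\newcommand{\out}{\operatorname{Out}}
\newcommand{\tmgn}{TM_{g,n}}
\newcommand{\xgn}{X_{g,n}}
\newcommand{\nin}{\noindent}
\newcommand{\pr}{\noindent{\bf Proof. }}

\newtheorem{thm}{Theorem}[section]
\newtheorem{df}[thm]{Definition}
\newtheorem{lm}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{crl}[thm]{Corollary}
\numberwithin{equation}{section}

\begin{document}

\title[Integral homology of moduli spaces of tropical curves]
{The integral homology of moduli spaces of tropical curves
with many marked points}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine the asymptotics of the integral homology of the moduli
spaces $\tmgn$ of tropical curves, for every fixed genus $g\geq 2$, as
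the number $n$ of marked points grows. Almost all cyclic summands have
order two. There are asymptotically $n^g(g+1)^{n-1}/(2\,(g+1)!)$ of them,
and their degrees obey a~local limit law, the limit being the sum of
$g$ independent uniform variables.

For an odd prime $p$, we express the growth of the mod $p$ homology
through the level $p$ congruence subgroup of $\aut(F_g)$, and show that
there are on the order of $(g+1)^n$ summands of $p$-power order. We
also prove Kozlov's conjecture on the Euler characteristic of $\tmgn$,
and find its leading coefficient in every genus.
\end{abstract}

\maketitle

\section{Moduli spaces of tropical curves}

The space $\tmgn$ parametrizes metric graphs of genus $g$ with $n$
marked points, which are allowed to coincide. It originates in the work
of Mikhalkin, and its topology was investigated by Kozlov
\cite{K1,K2}. Cycles are not allowed to shrink to points in $\tmgn$, so
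this space differs from the one studied in~\cite{CGP}.

In genus $1$, the mod $2$ homology was computed in~\cite{K1}. In higher
genus, Kozlov \cite{K2} presented $\tmgn$ as a~homotopy colimit, and
showed that it is contractible in four small cases. On the evidence of
genus $1$, $2$, and~$3$, he conjectured that $\chi(\tmgn)$ grows like
$(g+1)^n$, and he asked for the meaning of the coefficients $1/4$,
$-1/24$, $1/48$ which he had found.

Later work has mostly dealt with rational coefficients, for which the
homology of $\tmgn$ is that of the group
$\Gamma_{g,n}=F_g^{n-1}\rtimes\aut(F_g)$. This homology was determined
for $g\leq 2$ in~\cite{CHKV}, and by computer in further small cases,
see~\cite{GVW}. Generating functions for the Euler characteristic are
given in~\cite{BVo,BVe}.

In this paper we treat integer coefficients, in every genus $g\geq 2$.
It turns out that rational homology accounts for a~vanishing fraction
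of the answer. Let
\[
\phi_g(x):=\frac1{(g-1)!}\sum_{j=0}^g(-1)^j\binom gj\max(x-j,0)^{g-1}
\]
be the density of the sum of $g$ independent variables, uniformly
distributed on $[0,1]$. Our main result, Theorem~\ref{thm:int}, says
that $H_k(\tmgn;\zz)\cong(\zz/2)^{\tau_k}\oplus R_k$, where, uniformly
in~$k$,
\[
\tau_k=\frac{n^{g-1}(g+1)^n}{2\,(g+1)!}
\left(\phi_g\Big(\frac{(g+1)k}{n}\Big)+O(n^{-1/2})\right),
\]
and $R_k$ is generated by $O(n^{g-2}(g+1)^n)$ elements. The limit law
is not normal, in contrast with that for the Betti numbers of
$\overline{\mathcal M}_{0,n}$, see~\cite{CK}.

The guiding idea is that of Quillen~\cite{Q}: the growth of equivariant
homology is governed by elementary abelian subgroups. In
Section~\ref{sect:2} we develop the estimates which we need to apply it
to orbit spaces of powers of a~graph. In Section~\ref{sect:3} we show
that the subgroups of maximal rank belong to the graphs obtained by
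doubling the edges of a~tree, and that these graphs carry almost all of
the mod $2$ homology.

In Section~\ref{sect:4} we turn to odd primes, where the answer is given
by congruence subgroups of $\aut(F_g)$, and we complete the proof of the
main theorem. Finally, in Section~\ref{sect:5} we prove Kozlov's
conjecture in the form
\[
\chi(\tmgn)=\frac{(1-g)^{g-1}}{2^g\,(g+1)!}\,(g+1)^n+O(g^n).
\]

\section{Group actions on powers of graphs} \label{sect:2}

Throughout, $g\geq 2$ is fixed. Implied constants depend only on $g$,
and on the prime $p$ when there is one. In particular, they do not
depend on the homological degree. We write $\beta_k(Y;K)$ for the Betti
numbers over a~field $K$, and $\beta(Y;K)$ for their sum. The field is
omitted when it is clear from the context.

\begin{df}
A quantity depending on $n$ is called {\bf negligible} if it is
$O(\rho^n)$ for some $\rho<g+1$.
\end{df}

Multiplying by a~polynomial in $n$ preserves negligibility.

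\subsection{The homotopy colimit presentation} $\,$

\nin A connected graph of genus $g$ is {\it stable} if it has no
bridges, and all its vertices have valency at least~$3$. The
$d$-simplices $\sigma$ of Kozlov's finite complex $\da_g$ are the
isomorphism classes of stable graphs $G_\sigma$ of genus $g$ with
a~chain of forests
$\emptyset\subsetneq\Lambda_1\subsetneq\dots\subsetneq\Lambda_d$. Let
$A_\sigma$ be the group of automorphisms of $G_\sigma$ which preserve
the chain. Automorphisms are allowed to reverse loops.

\begin{thm} \label{thm:K} {\rm (\cite[Sections 2--4]{K2})}
The space $\tmgn$ is homotopy equivalent to the homotopy colimit $\xgn$
of the spaces $G_\sigma^n/A_\sigma$ over the face poset of $\da_g$. The
space $\xgn$ has dimension $n+2g-3$. It is filtered by the preimages of
the skeleta of $\da_g$, and the relative homology of the $d$th step is
$\bigoplus_{\dim\sigma=d}H_{*-d}(G_\sigma^n/A_\sigma)$.
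\end{thm}

When a~finite group $A$ acts on a~graph $G$, we use the cell structure
in which every edge is subdivided at its midpoint. An element which
preserves a~cell of $G^n$ then fixes it pointwise. Hence fixed sets are
subcomplexes, and $C_*(G^n/A)$ is the complex of coinvariants
$(C_*(G)^{\otimes n})_A$. We denote Borel equivariant homology
by~$H^A_*$.

We shall use three standard facts.
\begin{itemize}
\item[(F1)] The automorphism group of a~stable graph $G$ of genus
  $g\geq2$ acts faithfully on $H_1(G;\zz)$.
\item[(F2)] (Minkowski) An integer matrix of finite order, which is
  congruent to the identity modulo some $m\geq 3$, is the identity.
\item[(F3)] For a~finite group $W$ there is a~constant $C$, such that
  $\dim H_i(W;V)\leq C(i+1)^C\dim V$ for all $i$ and all
  $\ff_pW$-modules $V$. This follows from the finite generation theorem
  \cite{E}, applied to the simple modules.
\end{itemize}

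\subsection{Fixed sets in graphs} $\,$

\nin For $p$-groups, the inequality below is Smith's inequality. We need
it for arbitrary groups, together with the case of equality.

\begin{lm} \label{lm:fix}
Let a~finite group $B$ act on a~connected graph $G$ of genus $h$ without
leaves, and let $\Phi=G^B$ be the fixed set. Then $\beta(\Phi)\leq h+1$.

Assume that equality holds. If an automorphism $\gamma$ of $G$
normalizes the image of $B$, and acts trivially on $H_*(\Phi;\ff_2)$,
then it acts trivially on $H_1(G;\ff_2)$. In particular, this applies to
all elements of~$B$.
\end{lm}

\pr We may assume that $\Phi$ has $c\geq 1$ connected components. Call
the components $U$ of $G\setminus\Phi$ the {\it pieces}. The {\it ends}
of $U$ are the half-edges leading from $\Phi$ into $U$, and we let
$e(U)$ be their number. Counting cells gives
\begin{equation} \label{eq:count}
h+1-\beta(\Phi)=\sum_U\big(e(U)+\beta_1(U)-1\big)-2(c-1).
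\end{equation}
Every term of the sum is positive, since $G$ has no leaves.

Let $O$ be a~$B$-orbit of pieces. All its members are attached to the
same points of $\Phi$. Let $u(O)$ be the number of components of $\Phi$
containing these points. If $|O|\geq 2$, then $O$ contributes at least
$2(u(O)-1)$ to the sum. If $O=\{U\}$, then $e(U)\geq 2u(O)$, because no
end is fixed by $B$. In this case $O$ contributes strictly more than
$2(u(O)-1)$. The bipartite incidence graph of the orbits and the
components of $\Phi$ is connected, so $\sum_O(u(O)-1)\geq c-1$.
Therefore \eqref{eq:count} is nonnegative.

In the case of equality, the incidence graph is a~tree. Furthermore,
each orbit $O$ consists of two trees, each having exactly one end at
each of $u=u(O)\geq 2$ points $x_1,\dots,x_u$, and these points lie in
distinct components of $\Phi$. Let $D_O$ be the closure of the union of
the two trees. Then $G$ is an iterated one-point union of the
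components of $\Phi$ and the graphs $D_O$, so
$H_1(G)=H_1(\Phi)\oplus\bigoplus_OH_1(D_O)$. The group $H_1(D_O;\ff_2)$
is spanned by the cycles which go from $x_i$ to $x_j$ in one tree, and
return in the other.

The automorphism $\gamma$ preserves each component of $\Phi$. Since the
incidence graph is a~tree and $u(O)\geq 2$, it also preserves each
$D_O$, and hence fixes each $x_i$. So it preserves all the cycles
above. \qed

\subsection{Tensor powers and orbit spaces} $\,$

\nin The next lemma is known, see \cite{BK} and
\cite[Theorem~6.3]{BS}. We include a~proof of the form which we need.

\begin{lm} \label{lm:proj}
Let $Q$ be a~finite group, and let $M$ be a~faithful graded
$\ff_pQ$-module of dimension $g+1$. Then $M^{\otimes n}=P\oplus R$ as
graded modules, with $P$ projective and $\dim R$ negligible. If $M$ has
a~trivial direct summand and the grading is ignored, then $P$ can be
chosen to be free.
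\end{lm}

\pr Let $V$ be any faithful module of dimension $d>0$. A basis of $V^*$
is a~nonzero point of $(V^*)^d$ with a~free orbit, and every function on
that orbit is a~polynomial without constant term. Hence $\ff_pQ$ is
a~quotient, and thus a~direct summand, of a~finite sum of positive tensor
powers of~$V$.

Take $V=M$. By the Krull--Schmidt theorem, we get a~graded decomposition
$M^{\otimes m}=P_0\oplus R_0$, for some $m\geq 1$, with $P_0\neq 0$
projective. If $M=\ff_p\oplus V$, then $M^{\otimes m}$ contains
$\binom mj$ copies of $V^{\otimes j}$, so for large $m$ we get an
ungraded decomposition with $P_0=\ff_pQ$. Tensoring with any module
preserves projectivity and freeness. Writing $n=qm+s$, with $0\leq s<m$,
we can therefore take $R=R_0^{\otimes q}\otimes M^{\otimes s}$. \qed

\begin{lm} \label{lm:orb}
Let a~finite group $A$ act on a~graph $G$, and let $Z\subseteq G^n$ be an
invariant subcomplex. Take coefficients in $\ff_p$.
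\begin{enumerate}
\item[(1)] For a~subgroup $B$, set $W_B:=N_A(B)/B$ and
  $Z^{>B}:=\bigcup_{B'\supsetneq B}Z^{B'}$. Then
  \[\beta_k(Z/A)\leq\sum_B\dim H_k^{W_B}(Z^B,Z^{>B}).\]
\item[(2)] Assume that $Z$ is the union of the spaces $(G^B)^n$, where
  $B$ runs over a~family of subgroups which is closed under conjugation
  and under passing to larger subgroups. If $\beta(G^B)\leq g$ for all
  $B$ in the family, then $\beta_k(Z/A)$ and $\dim H^A_k(Z)$ are
  negligible for $k\leq n+2g$.
\end{enumerate}
\end{lm}

\pr (1) Filter $Z$ by the conjugacy class of the stabilizer, starting
with the subgroups of the largest order. The successive quotients of
$C_*(Z/A)$ are the complexes $C_*(Z^B,Z^{>B})_{W_B}$. Since $W_B$ acts
freely on the cells of $Z^B\setminus Z^{>B}$, they compute equivariant
homology.

(2) Each of the spaces $Z^B$ and $Z^{>B}$ is a~union of a~bounded number
of spaces $(G^{B'})^n$, with $B'$ in the family. Intersections of such
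spaces are of the same kind. By the Mayer--Vietoris sequence and the
K\"unneth formula, $\beta(Z^B)$ and $\beta(Z^{>B})$ are $O(g^n)$. Now
apply (F3) to the spectral sequence
$H_i(W;H_j(-))\Rightarrow H^W_{i+j}(-)$, and use~(1). \qed

\section{Homology with coefficients in $\ff_2$} \label{sect:3}

In this section all Betti numbers are taken over $\ff_2$. For a~stable
graph $G$ of genus $g$ and a~subgroup $A\subseteq\aut(G)$, let $E(A)$
denote the kernel of the action of $A$ on $H_1(G;\ff_2)$.

\subsection{Doubled trees} $\,$

\begin{df}
Let $T$ be a~tree with $g$ edges. The {\bf doubled tree} $D(T)$ is
obtained by replacing each edge $e$ of $T$ with a~circle $S_e$ made of
two parallel edges, and then forgetting the vertices of valency~$2$.
\end{df}

The graph $D(T)$ is stable of genus $g$. Interchanging the two edges of
$S_e$ is an automorphism, which we call a~{\it reflection}. The
reflections generate a~normal subgroup $E_T\cong(\zz/2)^g$, and
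$\aut(D(T))/E_T\cong\aut(T)$.

\begin{prop} \label{prop:rank}
We have $E(A_\sigma)\cong(\zz/2)^r$, with $r\leq g$. Equality holds if
and only if $\sigma$ is a~vertex of $\da_g$ indexed by a~doubled tree.
\end{prop}

\pr Set $G:=G_\sigma$, $E:=E(A_\sigma)$, and $L:=H_1(G;\zz)$. For
$\gamma\in E$, we have $\gamma^2\equiv 1\pmod 4$ on $L$, so $\gamma^2=1$
by (F1) and (F2). Thus $E\cong(\zz/2)^r$. The commuting projections
$(1\pm\gamma)/2$ preserve $L$, so $L$ is the direct sum of the
eigenlattices of $E$. These are orthogonal for the inner product in
which the edges are orthonormal. At most $g$ of them are nonzero, hence
$r\leq g$.

Assume that $r=g$. Then $L=\zz z_1\oplus\dots\oplus\zz z_g$, and $E$
consists of all sign changes of the $z_i$. Suppose that a~simple cycle
is written as $u+v$, with $u,v\in L$ orthogonal. For each edge $e$ we
have $|u_e+v_e|\leq 1$, and so $u_ev_e\leq 0$. By orthogonality, $u$ and
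$v$ have disjoint supports. Since the cycle is simple, one of them is
zero. It follows that every simple cycle equals $\pm z_i$ for some~$i$.

Thus $G$ has exactly $g$ simple cycles $C_1,\dots,C_g$, and they are
linearly independent. They cover $G$, as there are no bridges. Two of
them meet in at most one point, since otherwise $G$ would contain
a~theta graph, whose three cycles are dependent. The $i$th sign change
preserves all the $C_j$, so it fixes all their intersection points.
Therefore it is the identity on $C_j$ for $j\neq i$, and it reflects
$C_i$, with all the intersection points on $C_i$ among the two fixed
points. The graph $T:=G/E$ has no rational first homology, so it is
a~tree, and $G=D(T)$.

The $E_T$-orbit of every edge of $D(T)$ is a~cycle, so there are no
nonempty invariant forests. Hence $\sigma$ is a~vertex. Conversely,
reflections act trivially on $H_1(D(T);\ff_2)$. \qed

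\subsection{The fibers over the other simplices} $\,$

\begin{prop} \label{prop:small}
If $E(A)$ has rank at most $g-1$, then
\[\beta_k(G^n/A)=O(n^{g-2}(g+1)^n).\]
\end{prop}

\pr We may assume $k\leq n$. Apply Lemma~\ref{lm:orb}(1) to $Z=G^n$.
The complex $C_*(Z^B,Z^{>B})$ has a~Mayer--Vietoris resolution by the
complexes $C_*(Z^{\langle B,I\rangle})$, where $I$ runs over the sets of
subgroups properly containing $B$, the empty set included. The group
$W_B$ permutes these terms. By Shapiro's lemma, it is enough to bound
\begin{equation} \label{eq:term}
\dim H_j^{N/B}\big((G^{B'})^n\big)\leq
\sum_{i+q=j}\dim H_i\big(N/B;(M^{\otimes n})_q\big),
\end{equation}
where $j\leq n$, $B\subseteq B'$, the subgroup $N\supseteq B$ normalizes
both $B$ and $B'$, and $M:=H_*(G^{B'};\ff_2)$.

If $\dim M\leq g$, then \eqref{eq:term} is negligible by (F3).
Otherwise, Lemma~\ref{lm:fix} shows that $\dim M=g+1$, and that the
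kernel $K$ of the action of $N$ on $M$ lies in $E(A)$. Then $K/B$ is
elementary abelian of rank at most $g-1$, so
$\beta_i(K/B)\leq(i+1)^{g-2}$.

Write $M^{\otimes n}=P\oplus R$ as in Lemma~\ref{lm:proj}, for the group
$N/K$. The contribution of $R$ to \eqref{eq:term} is negligible by
(F3). The $N/K$-module $H_i(K/B;P_q)=H_i(K/B)\otimes P_q$ is projective,
so the Lyndon--Hochschild--Serre spectral sequence gives
\[\dim H_i(N/B;P_q)=\dim\big(H_i(K/B)\otimes P_q\big)_{N/K}
\leq(i+1)^{g-2}\dim P_q.\]
The sum over $i+q=j$ is at most $(n+1)^{g-2}(g+1)^n$. \qed

\subsection{The fibers over doubled trees} $\,$

\nin For a~space or a~complex $Y$ of free abelian groups, let
$\tau_k(Y)$ be the number of summands $\zz/2$ in the primary
decomposition of $H_k(Y;\zz)$. Equivalently, $\tau_k$ is the rank of the
Bockstein map $H_{k+1}(Y;\ff_2)\to H_k(Y;\ff_2)$. The number
$\epsilon_k:=\beta_k-\tau_k-\tau_{k-1}$ is an upper bound for the number
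of summands $\zz$ and $\zz/2^j$, $j\geq 2$, in $H_k(Y;\zz)$.

\begin{prop} \label{prop:tree}
Set $\nu:=n/(g+1)$ and $Y_T:=D(T)^n/\aut(D(T))$. Then both
$\beta_k(Y_T)$ and $2\tau_k(Y_T)$ are equal to
\[
\frac{(g+1)^n}{|\aut(T)|}
\Big(\nu^{g-1}\phi_g(k/\nu)+O(n^{g-3/2})\Big),
\]
and $\epsilon_k(Y_T)=O((g+1)^n)$.
\end{prop}

\pr Set $G:=D(T)$. Let $T_0$ be a~vertex or an edge of $T$, and let
$G_0\subset G$ be the corresponding point or circle. For each edge $e$
outside $T_0$, give $S_e$ the base point nearest to $G_0$. The nearest
point retractions of $G$ onto $G_0$ and onto the circles $S_e$ define
a~map of integral chain complexes
\begin{equation} \label{eq:split}
C_*(G)\longrightarrow C_*(G_0)\oplus\bigoplus_{e\not\subseteq T_0}
\widetilde C_*(S_e),
\end{equation}
which is equivariant for the stabilizer of $G_0$. It is bijective on
$1$-chains and on homology, hence it is an isomorphism. Consequently
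$C_*(G)^{\otimes n}=\bigoplus_fC_f$, where $f$ assigns one of the
summands of \eqref{eq:split} to each marked point. The group $E_T$
preserves each~$C_f$.

\vspace{5pt}

\nin {\bf Step 1.} {\it The quotient by $E_T$.} Let $T_0$ be a~vertex.
There are $(g+1)^n$ functions $f$. If $f$ takes the value $e$ exactly
$n_e$ times, then
\[(C_f)_{E_T}\cong\bigotimes_e\widetilde C_*
\big(S_e^{\wedge n_e}/(\zz/2)\big).\]
For $m\geq 1$, the space $S_e^{\wedge m}/(\zz/2)$ is the one-point
compactification of ${\mathbb R}^m/\pm 1$, that is, the suspension of
${\mathbb{RP}}^{m-1}$. Its reduced integral homology is $\zz/2$ in the
even degrees $d$ with $2\leq d<m$, together with $\zz$ in degree $m$
when $m$ is even. The same description holds for $m=0$. The reduced
mod~$2$ Poincar\'e polynomials are
\[P_0=1,\qquad P_1=0,\qquad P_m=t^2+\dots+t^m\quad(m\geq 2).\]
Thus $\beta_k((C_f)_{E_T})$ is the coefficient of $t^k$ in
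$\prod_eP_{n_e}$.

A product of $g-1$ polynomials of degree at most $n$, with coefficients
$0$ or $1$, has coefficients at most $(n+1)^{g-2}$. Hence replacing all
$g$ factors with $1+t+\dots+t^{\lfloor\nu\rfloor}$ changes each
coefficient by $O\big(n^{g-2}(1+\sum_e|n_e-\nu|)\big)$. Expanding
$(1-t^{\lfloor\nu\rfloor+1})^g(1-t)^{-g}$, we see that the new
coefficient of $t^k$ is $\nu^{g-1}\phi_g(k/\nu)+O(n^{g-2})$. Each $n_e$
is binomially distributed with mean $\nu$, so the average of
$|n_e-\nu|$ over all $f$ is at most $\sqrt n$. This gives
\begin{equation} \label{eq:E}
\beta_k(G^n/E_T)=(g+1)^n\Big(\nu^{g-1}\phi_g(k/\nu)+O(n^{g-3/2})\Big).
\end{equation}

By the K\"unneth formula, the integral homology of $(C_f)_{E_T}$
consists of summands $\zz/2$ and at most one summand $\zz$. So
$\epsilon_k\leq 1$ for this complex. Number the edges $1,\dots,g$. The
free part of the homology of the first factor contributes $O(n^{g-2})$
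summands in each degree. The summands coming from its torsion part are
counted by the polynomial
\[\Big(\sum_{2\leq 2d<n_1}t^{2d}\Big)P_{n_2}\cdots P_{n_g}.\]
Since $(1-t)P_{n_2}$ has at most two terms, consecutive coefficients of
this polynomial differ by $O(n^{g-2})$. Hence
$\tau_k-\tau_{k-1}=O(n^{g-2})$, and $2\tau_k=\beta_k+O(n^{g-2})$, for
each $(C_f)_{E_T}$. Summing over $f$, we find that $2\tau_k(G^n/E_T)$ is
also given by \eqref{eq:E}, and that
$\epsilon_k(G^n/E_T)\leq(g+1)^n$.

\vspace{5pt}

\nin {\bf Step 2.} {\it The quotient by $\aut(G)$.} Let now $T_0$ be the
center of $T$, so that \eqref{eq:split} is $\aut(G)$-equivariant. Call
$f$ {\it full} if every edge outside $T_0$ is among its values. Since
$g\geq 2$, the group $\aut(T)$ acts faithfully on these edges, and so it
permutes the full functions freely. Therefore the full part of
$C_*(G^n/E_T)$ is a~direct sum of $|\aut(T)|$ copies of the full part of
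$C_*(Y_T)$.

It remains to check that the other parts have negligible Betti numbers.
Let $J$ be a~proper subset of the set of edges outside $T_0$, and let
$G_J$ be obtained from $G$ by contracting the circles over the edges
which are neither in $J$ nor in $T_0$. The complexes $C_f$, for which
the set of edges among the values of $f$ is $J$, form a~direct summand
of $C_*(G_J)^{\otimes n}$, equivariantly for the stabilizer of $J$. The
graph $G_J$ has genus at most $g-1$. By Lemmas~\ref{lm:fix}
and~\ref{lm:orb}(2), the quotients of $G_J^n$ by that stabilizer and by
$E_T$ have negligible Betti numbers. \qed

\subsection{The limit law} $\,$

\begin{thm} \label{thm:two}
For every $g\geq 2$ we have, uniformly in $k$,
\begin{equation} \label{eq:two}
\beta_k(\tmgn;\ff_2)=\frac{n^{g-1}(g+1)^n}{(g+1)!}
\left(\phi_g\Big(\frac{(g+1)k}{n}\Big)+O(n^{-1/2})\right).
\end{equation}
The same formula holds for $2\tau_k(\tmgn)$, while
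$\epsilon_k(\tmgn)=O(n^{g-2}(g+1)^n)$. In particular,
\[\beta(\tmgn;\ff_2)\sim\frac{n^g(g+1)^{n-1}}{(g+1)!}.\]
\end{thm}

\pr Let $Y\subset\xgn$ be the disjoint union of the fibers $Y_T$ over the
vertices indexed by doubled trees. By Theorem~\ref{thm:K} and
Propositions~\ref{prop:rank} and~\ref{prop:small}, all the numbers
$\beta_k(\xgn,Y)$ are $O(n^{g-2}(g+1)^n)$. This bounds the kernels and
the cokernels of the maps $H_k(Y;\ff_2)\to H_k(\xgn;\ff_2)$, which commute
with the Bockstein maps. So $\beta_k$, $\tau_k$, and $\epsilon_k$ change
by $O(n^{g-2}(g+1)^n)$ when we pass from $Y$ to~$\xgn$.

By Cayley's formula for the number of labeled trees,
\[\sum_T\frac1{|\aut(T)|}=\frac{(g+1)^{g-1}}{(g+1)!},\]
where $T$ runs over the isomorphism classes of trees with $g$ edges. The
first three claims now follow from Proposition~\ref{prop:tree}. For the
last one, sum \eqref{eq:two} over $0\leq k\leq n+2g-3$, and use
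$\int\phi_g=1$. \qed

\section{Odd primes and integral homology} \label{sect:4}

\subsection{Congruence subgroups} $\,$

\nin Let $p$ be an odd prime. Let $\Gamma(p)$ be the kernel of the map
$\aut(F_g)\to GL_g(\ff_p)$, and let $Q_p$ be its image. The group $Q_p$
consists of the matrices with determinant $\pm 1$.

We recall how $\xgn$ is related to the group $\Gamma_{g,n}$, for
$n\geq 1$. The complex $\da_g$ is the quotient by $\out(F_g)$ of the
spine of reduced Outer space, which is contractible~\cite{CV}. Over the
face poset of the spine, take the homotopy colimit $\widetilde X_{g,n}$
of the spaces $\widetilde G^n$, where $\widetilde G$ is the universal
covering tree. It is contractible. The group $\Gamma_{g,n}$, which is
the $n$-fold fiber product of $\aut(F_g)$ over $\out(F_g)$, acts on it
with quotient $\xgn$. The stabilizers are those of the actions of the
groups $A_\sigma$ on the spaces $G_\sigma^n$.

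In particular, $\Gamma(p)$ acts freely on $\widetilde X_{g,1}$, by (F1)
and (F2). So it has a~finite classifying space of dimension $2g-2$.

\begin{thm} \label{thm:odd}
For every $g\geq 2$ and every odd prime $p$, the difference
\[\beta(\tmgn;\ff_p)-\frac{\beta(\Gamma(p);\ff_p)}{|Q_p|}\,(g+1)^{n-1}\]
is negligible.
\end{thm}

\pr All homology is taken over $\ff_p$. We first compare $\xgn$ with
$\Gamma_{g,n}$. Filter the Borel construction of $\widetilde X_{g,n}$ and
the space $\xgn$ by the skeleta of $\da_g$. Over a~simplex $\sigma$, the
natural map between them induces
$H_*^{A_\sigma}(G_\sigma^n)\to H_*(G_\sigma^n/A_\sigma)$.

Let $Z\subset G_\sigma^n$ be the set of points whose stabilizer has order
divisible by $p$. Then
$H_*^{A_\sigma}(G_\sigma^n,Z)\cong H_*(G_\sigma^n/A_\sigma,Z/A_\sigma)$.
A subgroup $B$ of order divisible by $p$ is not contained in the
$2$-group $E(A_\sigma)$, so $\beta(G_\sigma^B)\leq g$ by
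Lemma~\ref{lm:fix}. Hence Lemma~\ref{lm:orb}(2) applies to $Z$. We
conclude that $\beta_k(\xgn)-\beta_k(\Gamma_{g,n})$ is negligible, for
all $k\leq n+2g-3=\dim\xgn$.

Set $M:=H_*(F_g)=\ff_p\oplus H_1(F_g)$. The normalized bar complex of
$F_g$ is the direct sum of $\ff_p$ and of a~complex with homology only
in degree $1$. So it is $\aut(F_g)$-equivariantly quasi-isomorphic to
$M$. By the Eilenberg--Zilber theorem,
\begin{equation} \label{eq:gamma}
H_k(\Gamma_{g,n})\cong\bigoplus_{i+q=k}
H_i\big(\aut(F_g);(M^{\otimes(n-1)})_q\big).
\end{equation}

By Lemma~\ref{lm:proj}, we have
$M^{\otimes(n-1)}\cong(\ff_pQ_p)^a\oplus R$, where $\dim R$, and hence
also $a-(g+1)^{n-1}/|Q_p|$, is negligible. Apply Shapiro's lemma to the
free part. For $R$, apply (F3) to the spectral sequence with terms
$H_*(Q_p;H_*(\Gamma(p))\otimes R)$. Up to a~negligible error, we get
\begin{equation} \label{eq:shapiro}
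\dim H_i\big(\aut(F_g);M^{\otimes(n-1)}\big)=
\frac{\beta_i(\Gamma(p))}{|Q_p|}\,(g+1)^{n-1},\qquad i\leq n+2g.
\end{equation}
The right hand side vanishes for $i>2g-2$. Since $q\leq n-1$, all the
terms of \eqref{eq:gamma} with $i\leq 2g-2$ lie in degrees
$k\leq n+2g-3$. Summing over these degrees finishes the proof. \qed

\vspace{5pt}

For example, let $g=2$. Then $\Gamma(p)/F_2$ is the principal congruence
subgroup of $SL_2(\zz)$, which is free of rank $1+(p^3-p)/12$, and it
acts trivially on $H_1(F_2;\ff_p)$. Hence
\[\beta(TM_{2,n};\ff_p)\sim\Big(\frac1{24}+\frac1{p^3-p}\Big)3^n.\]

\begin{crl} \label{crl:odd}
For every $g\geq 2$ and every odd prime $p$, the number of cyclic
summands of $p$-power order in $H_*(\tmgn;\zz)$ is $O((g+1)^n)$, and is
at least
\[\Big(\frac1{2|Q_p|}-o(1)\Big)(g+1)^{n-1}.\]
\end{crl}

\pr This number is $(\beta(\xgn;\ff_p)-\beta(\xgn;\qq))/2$, so the upper
bound follows from Theorem~\ref{thm:odd}. Over $\qq$, the homology of
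$\xgn$ is that of $\Gamma_{g,n}$, and \eqref{eq:gamma} holds, with only
$i\leq 2g-2$ contributing. By the universal coefficient theorem, the
rational analog of the left hand side of \eqref{eq:shapiro} is at most
its value at any odd prime. Use the prime $p$ for $i\geq 1$, and an
arbitrarily large prime for $i=0$. We obtain
\[\limsup_{n\to\infty}\frac{\beta(\xgn;\qq)}{(g+1)^{n-1}}\leq
\frac{\beta(\Gamma(p);\ff_p)-1}{|Q_p|},\]
and the lower bound follows from Theorem~\ref{thm:odd} as well. \qed

\subsection{The main theorem} $\,$

\begin{thm} \label{thm:int}
For every $g\geq 2$ we have $H_k(\tmgn;\zz)\cong(\zz/2)^{\tau_k}\oplus
R_k$, where, uniformly in $k$,
\[
\tau_k=\frac{n^{g-1}(g+1)^n}{2\,(g+1)!}
\left(\phi_g\Big(\frac{(g+1)k}{n}\Big)+O(n^{-1/2})\right),
\]
and the group $R_k$ is generated by $O(n^{g-2}(g+1)^n)$ elements.
\end{thm}

\pr Let $R_k$ consist of all the summands other than $\zz/2$. The formula
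for $\tau_k$ is part of Theorem~\ref{thm:two}. The minimal number of
generators of $R_k$ is the maximum of $\dim(R_k\otimes\ff_p)$ over all
primes $p$. For $p=2$, this dimension is at most $\epsilon_k(\tmgn)$, and
Theorem~\ref{thm:two} applies.

For odd $p$, it is at most $\beta(\xgn;\ff_p)$. If $p$ divides none of
the numbers $|A_\sigma|$, then
$\beta(G_\sigma^n/A_\sigma;\ff_p)\leq(g+1)^n$ for all $\sigma$, by
transfer. Theorem~\ref{thm:K} then gives the bound $O((g+1)^n)$, with
a~constant independent of $p$. Theorem~\ref{thm:odd} gives the same bound
for the finitely many remaining odd primes. \qed

\section{The Euler characteristic} \label{sect:5}

The following theorem proves \cite[Conjecture 6.2]{K2}. The case $g=1$
is already contained in~\cite{K2}.

\begin{thm} \label{thm:euler}
For every $g\geq 2$ we have $\chi(\tmgn)=c_g(g+1)^n+O(g^n)$, where
\[c_g=\frac{(1-g)^{g-1}}{2^g\,(g+1)!}.\]
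\end{thm}

\pr By Theorem~\ref{thm:K}, and by taking invariants in rational
homology,
\[\chi(\tmgn)=\sum_{\sigma\in\da_g}\frac{(-1)^{\dim\sigma}}{|A_\sigma|}
\sum_{\gamma\in A_\sigma}(1-\operatorname{tr}\gamma)^n,\]
where the trace is taken on $H_1(G_\sigma;\zz)$; cf.\
\cite[Section~4]{K2}. The trace is an integer between $-g$ and $g$, and
it equals $-g$ only if $\gamma$ acts as $-1$. By (F1), a~stable graph has
at most one such automorphism $\iota$, which is then a~central
involution. So the theorem holds with
$c_g=\sum_{\iota\in A_\sigma}(-1)^{\dim\sigma}/|A_\sigma|$, the sum being
taken over $\sigma$, and it remains to compute this number.

\vspace{5pt}

\nin {\bf Step 1.} {\it A sum over trees.} Let $G$ be a~stable graph
admitting $\iota$. The quotient $T=G/\iota$ has no rational first
homology, so it is a~tree. An edge fixed pointwise by $\iota$ would have
coefficient zero in every cycle, and would be a~bridge. Hence $\iota$ has
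finitely many fixed points, and by the Lefschetz formula there are $g+1$
of them. Call their images the {\it branch vertices} of $T$. The other
vertices of $T$ have valency at least $3$, and $G$ consists of two copies
of $T$ glued along the branch vertices. Conversely, every such tree gives
a~stable graph of genus $g$, after forgetting the vertices of
valency~$2$.

Let $m(T)$ be the number of components of the complement of the branch
vertices. The group $\aut(G)$ surjects onto the group of automorphisms of
$T$ which preserve the set of branch vertices, and the kernel has order
$2^{m(T)}$. The $\iota$-orbits of edges of $G$ correspond to the edges of
$T$. The invariant forests correspond to the sets $\Lambda$ of edges of
$T$ which do not connect two branch vertices; call such sets {\it
admissible}. The sum of $(-1)^d$ over the chains
$\emptyset\subsetneq\Lambda_1\subsetneq\dots\subsetneq\Lambda_d=\Lambda$
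is $(-1)^{|\Lambda|}$. Labeling the branch vertices removes all
automorphisms of $T$. Therefore
\begin{equation} \label{eq:cg}
c_g=\frac1{(g+1)!}\sum_{(T,\Lambda)}(-1)^{|\Lambda|}\,2^{-m(T)},
\end{equation}
where $T$ has $g+1$ labeled branch vertices, and $\Lambda$ is admissible.

\vspace{5pt}

\nin {\bf Step 2.} {\it Evaluating the sum.} Let $r(x)$ be the
exponential generating function of the pairs $(T,\Lambda)$, with any
number of branch vertices, rooted at a~branch vertex, and weighted as in
\eqref{eq:cg}. The one-vertex tree is included. Then
$[x^{g+1}]\,r=(g+1)c_g$.

A {\it limb} is an edge together with everything beyond it, as seen from
the root. In its weight we omit the factor $1/2$ of the component
containing the first edge. Let $v$ count the limbs whose initial point is
connected by $\Lambda$ to a~branch vertex further along the limb, and let
$u$ count the other limbs. Let $b$ and $a$, respectively, be the
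analogous series for limbs with the first edge removed, where the new
initial point may itself be that branch vertex.

The first edge has weight $-1$ if it is in $\Lambda$, and weight $1$
otherwise. Hence $v=-b$, and $u=(a+b)-a=b$. An object counted by $b$
starts either at a~branch vertex, or at an ordinary vertex carrying
exactly one limb of type $v$ and at least one of type $u$. Thus
$b=r+v(e^u-1)$, which says that $r=ue^u$. Finally, the root carries a~set
of limbs of type $u$, each starting a~new component, so $r=xe^{u/2}$.

It follows that $u=xe^{-u/2}$. Set $z:=(1-g)/2$. Lagrange inversion gives
\[
[x^{g+1}]\,r=\frac1{g+1}[u^g]\,(1+u)e^{zu}
=\frac{z^{g-1}(z+g)}{(g+1)!}=\frac{z^{g-1}}{2\,g!}.
\]
Dividing by $g+1$, we obtain the stated value of~$c_g$. \qed

\vspace{5pt}

The formula returns Kozlov's values $1/4$, $-1/24$, $1/48$ for
$g=1,2,3$, and continues with $-9/640$ and $1/90$. Comparison with the
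formula of Jensen, McCammond, and Meier \cite{JMM} gives the
interpretation which he asked for: $2c_g$ is the rational Euler
characteristic of the outer automorphism group of the free product of
$g+1$ groups of order two.

\section{Conclusion and open questions}

Theorems~\ref{thm:two}, \ref{thm:odd}, and~\ref{thm:euler} determine the
order of growth of the homology of $\tmgn$ over every field. It is
$n^g(g+1)^n$ in characteristic~$2$, and $(g+1)^n$ in all other
characteristics. For $\qq$, the upper bound comes from any odd prime,
and the lower bound comes from $c_g\neq 0$.

In characteristic zero we have not found the constant. It would be
interesting to know whether $\beta(\tmgn;\qq)/(g+1)^n$ converges, and
whether the limit is the absolute value of the rational Euler
characteristic of $\out(F_g)$.

Our estimates are not uniform in $g$, and say nothing about the
complexes $\da_g$ themselves. Also, the formula for $\tau_k$ is an
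asymptotic equality when $k/n$ stays in a~compact part of the interval
$(0,g/(g+1))$, but for fixed $k$ it is only an upper bound. Determining
the growth of $H_k(\tmgn;\zz)$ in that range will require the fibers for
which $E(A_\sigma)$ has rank less than~$g$.

\end{document}
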